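# The sharp number of generic current densities that determine an anisotropic conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bal, Guo and Monard reconstructed an anisotropic conductivity in dimension $n$ from $n+2$ internal current densities, under non-degeneracy hypotheses. We prove that for $n\ge3$ and every smooth conductivity, $\max(n,4)$ generic current densities suffice. They determine the conductivity up to a constant factor on every connected open subset, among all bounded measurable conductivities. The number $\max(n,4)$ is sharp for this statement. We also obtain an algebraic reconstruction and global Hölder stability with any exponent below one. With six currents for $n\le5$, and $\max(n,7)$ currents for $n\ge6$, we prove a global Lipschitz estimate with the loss of one derivative.

## 1. Introduction

Let $n\ge3$ and let $\Omega\subset\mathbb R^n$ be a bounded connected open set with smooth boundary. A *conductivity* is a bounded measurable, symmetric, uniformly positive definite matrix field. Fix a conductivity $\gamma\in C^\infty(\overline\Omega)$. For $g\in C^\infty(\partial\Omega)^m$, let $u=(u_1,\dots,u_m)$ solve
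$$\nabla\cdot(\gamma\nabla u_i)=0\ \text{ in }\Omega,\qquad u_i|_{\partial\Omega}=g_i .$$
The data are the current densities $J_i=\gamma\nabla u_i$. We regard $\nabla u$ and $J=\gamma\nabla u$ as $n\times m$ matrices. Unless stated otherwise, $u'$ and $J'$ denote the potentials and currents of a second conductivity $\gamma'$ with the same $g$.

### Previous results

The best results I know for a fully unknown tensor in dimension $n\ge3$ are those of Bal, Guo and Monard [1].

* For $\gamma\in C^{1,\alpha}$, every point has a neighbourhood on which $n+2$ suitable currents determine $\gamma$ up to a constant factor. Patching gives a global result with an unspecified finite number of currents.
* Their main global theorem [1, Theorem 2.9] uses $n+2$ currents and gives
$$\|\gamma-\gamma'\|_{L^2}+\|\nabla\times(\gamma^{-1}-\gamma'^{-1})\|_{L^2}\le C\|J-J'\|_{H^1},\tag{1}$$
where the curl acts on columns. It assumes that $n$ of the currents are independent everywhere, that two further non-degeneracy conditions hold everywhere, and that a certain elliptic system is injective. The non-degeneracy conditions are verified for nearly constant tensors and their push-forwards.

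In [1], $n+2$ is described as the minimum number of currents. In the plane, global results are known with four currents [2], and with three currents together with boundary information [3]. Fewer currents suffice when the conformal class of $\gamma$ is known [4]. Generic and random boundary data were used in [5, 6] to enforce pointwise constraints, such as full rank of the Jacobian, at the price of additional measurements.

### New results

**Theorem 1.** *Let $m\ge\max(n,4)$. For every smooth $\gamma$ there is an open dense set $\mathcal G\subset C^\infty(\partial\Omega)^m$ such that the following hold for $g\in\mathcal G$.*

*(a) Uniqueness. Let $U\subset\Omega$ be open and connected. If a conductivity $\gamma'$ on $U$ and some $u'\in H^1_{\rm loc}(U)^m$ satisfy $\gamma'\nabla u'=J$ on $U$, then $\gamma'$ is a constant multiple of $\gamma$. If $U=\Omega$ and $u'\in H^1(\Omega)^m$ has trace $g$, then $\gamma'=\gamma$.*

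*(b) Reconstruction. Outside a closed null set, $\gamma(x)$ is obtained up to a scalar factor by linear algebra from finitely many derivatives of $J$ at $x$. The factor is then obtained, up to a constant, by integration.*

*(c) Stability. For every integer $p\ge0$ and every $\theta\in(0,1)$ there is an $s$ such that*
$$\|\gamma-\gamma'\|_{C^p(\overline\Omega)}\le C\|J-J'\|_{L^2(\Omega)}^\theta$$
*whenever $\|\gamma'\|_{C^s}\le M$ and $\gamma'\ge M^{-1}I$. Here $C=C(\Omega,\gamma,g,p,\theta,M)$.*

Membership in $\mathcal G$ can be tested from $J$ alone, and it does not require $J$ to have full rank everywhere.

**Theorem 2.** *Let $m\ge\max(n,4)$, and let $\gamma'$ range over conductivities with $\|\gamma'\|_{W^{1,\infty}}\le M$ and $\gamma'\ge M^{-1}I$.*

*(a) Suppose $(n-1)(2m-n-2)\ge4n$. That is, $m\ge6$ for $n\le5$, and $m\ge\max(n,7)$ for $n\ge6$. Then for every smooth $\gamma$ and an open dense set of $g$,*
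$$\|u-u'\|_{H^1}+\|(\gamma-\gamma')\nabla u\|_{L^2}\le C\|J-J'\|_{H^1}.\tag{2}$$
*If moreover $J$ has rank $n$ on $\overline\Omega$, then (1) holds. For $m\ge2n$ this is the case for an open dense set of $g$.*

*(b) Unless $m=n=4$, for every smooth $\gamma$ sufficiently $C^{1,\alpha}$-close to a given constant conductivity, (1) holds for a nonempty open set of $g$.*

Thus near constant tensors, estimate (1) needs only four currents for $n=3$, five for $n=4$, and $n$ for $n\ge5$.

**Theorem 3.** *Let $\gamma$ be smooth.*

*(a) If $m<n$, then for every $g$ there is a smooth $\gamma'\ne\gamma$ with $u'=u$ and $J'=J$.*

*(b) If $m=n=3$, then for an open dense set of $g$ the first conclusion of Theorem 1(a) fails on some ball.*

*(c) If $m=n=3$ and $\gamma$ is sufficiently $C^{1,\alpha}$-close to a given constant conductivity, then for a nonempty open set of $g$, the pair $(g,J)$ determines $\gamma$ among all conductivities on $\Omega$.*

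Parts (a) and (b) show that $\max(n,4)$ is optimal in Theorem 1, for every $n\ge3$ and every $\gamma$. I do not know whether (c) extends to every smooth $\gamma$. Note also that the true conductivity is smooth here, whereas the local result of [1] needs only $C^{1,\alpha}$.

### Method

As in [1], we start from the symmetry relations $J_i\cdot\nabla u_j=J_j\cdot\nabla u_i$. We view them as a linear system for the potentials, and show that generically its only solutions are $cu+\text{const}$.

The main new step is Lemma 2. An extra solution for generic currents would persist under every harmonic perturbation of $u$, and a dimension count shows that there are too many such perturbations.

The use of Poisson brackets comes from the theory of integrability of characteristics [8]. Freezing coefficients and applying Runge approximation follows [1, 7]. Combining this with a dimension count is in the spirit of [5].

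## 2. A linear system for the potentials

Let $X_i=J_i\cdot\nabla$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. On functions with values in $\Lambda^*\mathbb R^m$ put
$$D=\sum_i e_i\wedge X_i,\qquad\text{so that}\qquad D^2=\sum_{i<j}e_i\wedge e_j\wedge[X_i,X_j].$$
Both operators have order one. For $\mathbb R^m$-valued $v$ we have $(Dv)_{ij}=X_iv_j-X_jv_i$. Hence
$$\gamma'\nabla u'=J\ \text{ with $\gamma'$ symmetric}\quad\Longrightarrow\quad Du'=0.\tag{3}$$
In particular $Du=0$.

We form symbols by replacing $\partial$ with $\xi$. The symbols of $D$ and $D^2$ are exterior multiplication by
$$a(x,\xi)=\sum_i(J_i\cdot\xi)\,e_i,\qquad b(x,\xi)=\sum_{i<j}([J_i,J_j]\cdot\xi)\,e_i\wedge e_j,$$
where $[J_i,J_j]$ is the Lie bracket. Set $q=a\wedge b$. Its components $q_I=\sum_{\rm cyc}a_ib_{jk}$, indexed by triples $I=(i,j,k)$, are quadratic forms in $\xi$.

Define second-order operators $L_I$ by
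$$(L_Iv)_l=\sum_{\rm cyc}[X_j,X_k](Dv)_{il}+X_l(D^2v)_I,\qquad 1\le l\le m .$$
The principal symbol of $L_I$ is $q_I\,\mathrm{Id}$, because
$$\sum_{\rm cyc}b_{jk}(a_iv_l-a_lv_i)+a_l\sum_{\rm cyc}b_{jk}v_i=q_Iv_l .$$
Since these symbols are scalar, $[L_I,L_{I'}]$ has order at most three. Its third-order symbol is $\{q_I,q_{I'}\}\,\mathrm{Id}$, where
$$\{q_I,q_{I'}\}=\partial_\xi q_I\cdot\partial_xq_{I'}-\partial_\xi q_{I'}\cdot\partial_xq_I .$$

For $N\ge3$, collect the quantities
$$\partial^\alpha Dv\ \ (|\alpha|\le N-1),\qquad \partial^\alpha L_Iv\ \ (|\alpha|\le N-2),\qquad \partial^\alpha[L_I,L_{I'}]v\ \ (|\alpha|\le N-3)\tag{4}$$
into a vector $A_N(x)\,j^Nv(x)$, where $j^Nv=(\partial^\alpha v)_{|\alpha|\le N}$. Each quantity in (4) is a differential operator applied to $Dv$. The entries of the matrix $A_N(x)$ are universal polynomials in finitely many derivatives of $J$ at $x$.

If $J(x)\neq0$, then $\ker A_N(x)$ contains the $(m+1)$-dimensional space spanned by the jets of $u$ and of the constants.

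**Definition.** $J$ is *$N$-rigid at $x$* if $\operatorname{rank}J(x)=n$ and $\dim\ker A_N(x)=m+1$.

Equivalently, $\Theta(x)\neq0$, where
$$\Theta=\det(JJ^T)\sum_\mu\mu^2\tag{5}$$
and $\mu$ runs over the minors of $A_N$ whose size is the number of columns minus $(m+1)$.

## 3. A rigid example for the Laplacian

In this section $\gamma=I$ and $m\ge\max(n,4)$. Let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$, let $\mathcal H_j\subset\mathcal P_j$ be the harmonic ones, and let $h_j=\dim\mathcal H_j$. Recall that
$$\sum_j h_jt^j=\frac{1-t^2}{(1-t)^n}.$$

The null cone $\mathcal C=\{\zeta\in\mathbb C^n:\zeta\cdot\zeta=0\}$ is irreducible, since $n\ge3$. It spans $\mathbb C^n$, and the powers $(\zeta\cdot x)^j$, $\zeta\in\mathcal C$, span $\mathcal H_j\otimes\mathbb C$. By irreducibility, both spanning statements remain true if a proper algebraic subset is removed from $\mathcal C$.

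**Lemma 1.** *There is a harmonic polynomial map $u:\mathbb R^n\to\mathbb R^m$ of degree at most three such that, at $x=0$:*

* *(S1) $\nabla u$ has rank $n$;*
* *(S2) the $q_I$ have at most finitely many common zeros in $\mathbb{CP}^{n-1}$;*
* *(S3) the $q_I$ and the $\{q_I,q_{I'}\}$ have no common zero in $\mathbb{CP}^{n-1}$.*

*These conditions are open.*

*Proof.* Openness follows from compactness of $\mathbb{CP}^{n-1}$. For (S2), use that a projective algebraic set is finite exactly when it misses some hyperplane.

Identify $\mathbb R^n$ with the span of $e_1,\dots,e_n$, and take $u=x+\varepsilon\varphi$ with $\varphi$ a harmonic polynomial map. As $\varepsilon\to0$,
$$\varepsilon^{-1}q\longrightarrow q^0=\xi\wedge(\xi\cdot\nabla)F,\qquad F=\sum_{i\le n}e_i\wedge\partial_i\varphi .\tag{6}$$
It suffices to arrange (S2) and (S3) for $q^0$.

First let $\varphi$ be homogeneous quadratic, with complex coefficients allowed. Then $q^0=\xi\wedge F(\xi)$ is independent of $x$. The choice $\varphi=\frac12(\zeta\cdot x)^2y$, with $\zeta\in\mathcal C$ and $y\in\mathbb C^m$, gives $q^0=(\zeta\cdot\xi)\,\xi\wedge\zeta\wedge y$. So for each $\xi\ne0$ the linear map $\varphi\mapsto q^0(\xi)$ is onto the space $\xi\wedge\mathbb C^n\wedge\mathbb C^m$, which has dimension
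$$\nu=\binom{n-1}2+(n-1)(m-n).$$
Therefore $Z=\{(\varphi,[\xi]):q^0(\xi)=0\}$ is a smooth variety of codimension $\nu$.

Unless $m=n=4$, we have $\nu\ge n>\dim\mathbb{CP}^{n-1}$. Then $q^0$ has no projective zero for $\varphi$ outside a proper algebraic set. We can choose such a $\varphi$ real, which settles these cases.

Now let $m=n=4$, so $\nu=3$. Choose for $\varphi$ a real regular value of the projection from $Z$; the critical values lie in a proper algebraic set. Then $q^0$ has finitely many projective zeros, and $\partial_\xi q^0$ has rank three at each of them.

Add a homogeneous harmonic cubic $\psi$ to $\varphi$. This does not change $q^0(0,\cdot)$, and the brackets at $x=0$ are linear in $\psi$. It suffices to show that at each of the finitely many zeros $\xi$, some bracket is a nonzero functional of complex $\psi$. A real $\psi$ outside finitely many proper subspaces then gives (S3).

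Fix a zero $\xi$. Choose $I,I'$ such that $z=\partial_\xi q^0_I$ and $z'=\partial_\xi q^0_{I'}$ are independent there. For $\psi=\frac16(\zeta\cdot x)^3y$ with $\zeta\in\mathcal C$, the bracket $\{q^0_I,q^0_{I'}\}(0,\xi)$ equals $(\zeta\cdot\xi)G(\zeta,y)$, where
$$G(\zeta,y)=(z\cdot\zeta)(\xi\wedge\zeta\wedge y)_{I'}-(z'\cdot\zeta)(\xi\wedge\zeta\wedge y)_I .$$
Suppose this bracket always vanishes. Then $G=0$ for $\zeta\in\mathcal C$. Euler's identity gives $z\cdot\xi=z'\cdot\xi=0$, so $G$ is invariant under $\zeta\mapsto\zeta+t\xi$. Every $\zeta$ with $\zeta\cdot\xi\ne0$ has such a translate in $\mathcal C$. Hence $G\equiv0$.

It follows that the alternating form $(\zeta,y)\mapsto(\xi\wedge\zeta\wedge y)_I$ has the hyperplane $z\cdot\zeta=0$ in its kernel. Its rank is even, so it is zero. On the other hand, $\xi\wedge F(\xi)=0$ gives $F(\xi)=\xi\wedge\eta$ for some $\eta$, where $F$ is computed from the quadratic $\varphi$. Differentiating $q_I^0$ in a direction $\zeta$ then gives
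$$z\cdot\zeta=\big(\xi\wedge(F(\zeta)-\zeta\wedge\eta)\big)_I=0 .$$
This contradicts $z\neq0$. ∎

Since $h_j$ is a nonzero polynomial in $j$ for large $j$, we can fix $k\ge4$ with
$$\sum_{j=0}^{k-4}h_j>m+h_k+h_{k-1}.\tag{7}$$
Let $\mathcal U$ be the space of harmonic polynomial maps $\mathbb R^n\to\mathbb R^m$ of degree at most $k$. Write $D_u$ for the operator $D$ built from $J=\nabla u$; it is linear in $u$. For a polynomial map $v$ of degree at most $k$, let $E(u)v$ be the Taylor polynomial of degree $k-1$ of $D_uv$ at $0$.

Let $\mathcal U^\circ\subset\mathcal U$ be the set where $E(u)$ has maximal rank and (S1)–(S3) hold. The maximal rank condition is open and dense, so $\mathcal U^\circ$ is open and nonempty.

**Lemma 2.** *If $u\in\mathcal U^\circ$ and $E(u)v=0$, then $\nabla v(0)$ is a scalar multiple of $\nabla u(0)$.*

*Proof.* Freeze $a,b,q$ at $x=0$, and put $\beta(\xi)=\sum_i(\xi\cdot\nabla v_i(0))e_i$. Suppose that $\beta$ is not a multiple of $a$.

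*Step 1: an operator that detects $\beta$.* We claim that $a\wedge\beta$ does not vanish identically on $\mathcal C$. Suppose it does. Since $a$ is injective and $\mathcal C$ spans $\mathbb C^n$, we get $\beta=a\circ B$ for a matrix $B$ having every nonzero null vector as an eigenvector. The irreducible cone $\mathcal C$ then lies in a single eigenspace. So $B$ is scalar, contrary to assumption.

By (S2), $q$ does not vanish identically on $\mathcal C$ either. Choose $\zeta\in\mathcal C$ at which both $a\wedge\beta$ and $q$ are nonzero. The space $a(\zeta)\wedge\mathbb C^m\wedge\beta(\zeta)$ has dimension $m-2\ge2$. So for some $l$, the vectors $a(\zeta)\wedge e_l\wedge\beta(\zeta)$ and $q(\zeta)$ are independent. For $\omega\in\Lambda^2\mathbb C^m$ put
$$\chi(\xi)\omega=q_{I'}(\xi)\,(a(\xi)\wedge\omega)_I-q_I(\xi)\,(a(\xi)\wedge\omega)_{I'} .$$
For suitable $I,I'$, the quartic $P(\xi)=\chi(\xi)(e_l\wedge\beta(\xi))$ is nonzero at $\zeta$. Moreover,
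$$\chi(\xi)(a(\xi)\wedge y)=0\ \text{ for all }y,\qquad \chi(\xi)b(\xi)=0 .\tag{8}$$
For $j\ge3$, the map $P(\partial):\mathcal H_{j+1}\to\mathcal H_{j-3}$ is onto. Indeed, it sends $(\zeta\cdot x)^{j+1}$ to a nonzero multiple of $(\zeta\cdot x)^{j-3}$ for every $\zeta\in\mathcal C$ with $P(\zeta)\ne0$.

*Step 2: counting approximate solutions.* Write $[\,\cdot\,]_j$ for the homogeneous part of degree $j$. For $j\ge1$, let $V_j$ be the space of polynomial maps $w$ with $Dw=O(|x|^j)$. Let $R_j$ be the space of their truncations to degree $j-1$, and let $r_j=\dim R_j$. Then $r_1\le m$. Define
$$\lambda_jw=\chi(\partial)[Dw]_j,\qquad w\in V_j .$$

Suppose $w\in V_j$ and $w=O(|x|^j)$. Then $a(\partial)\wedge[w]_j=0$. In a suitable basis of $\mathbb R^m$ we have $a(\xi)=(\xi,0)$, so the Poincaré lemma gives $[w]_j=a(\partial)f$ with $f\in\mathcal P_{j+1}$. Hence $\tilde w=w-Df$ is $O(|x|^{j+1})$. From $Dw=D\tilde w+D^2f$ we obtain
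$$[Dw]_j=a(\partial)\wedge[\tilde w]_{j+1}+b(\partial)f .\tag{9}$$
This has two consequences.

* By (8), $\lambda_jw=0$. So $\lambda_j$ descends to $R_j$. It clearly vanishes on the image of the truncation map $R_{j+1}\to R_j$.
* If also $w\in V_{j+1}$, the left side of (9) vanishes, and applying $a(\partial)\wedge$ gives $q(\partial)f=0$. So the kernel of $R_{j+1}\to R_j$ has dimension at most $d_{j+1}$, where $d_j=\dim\{f\in\mathcal P_j:q(\partial)f=0\}$.

Therefore
$$r_{j+1}\le r_j-\operatorname{rank}\lambda_j+d_{j+1}.\tag{10}$$

By (S2) and $n\ge3$, the $q_I$ have no common factor. So two linear combinations of them are coprime, and form a regular sequence. Using the perfect pairing $(Q,f)\mapsto Q(\partial)f$ on $\mathcal P_j$, we see that $d_j$ is at most the coefficient of $t^j$ in their Hilbert series $(1-t^2)^2/(1-t)^n$. Hence
$$\sum_{j\le k}d_j\le[t^k]\,\frac{(1+t)(1-t^2)}{(1-t)^n}=h_k+h_{k-1}.\tag{11}$$

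*Step 3: perturbing $u$.* Let $3\le j\le k-1$, let $\eta\in\mathcal H_{j+1}$, and put $\varphi=\eta e_l\in\mathcal U$. Since $E$ has constant rank near $u$, there is a smooth curve $v_t\in\ker E(u+t\varphi)$ with $v_0=v$. Differentiate at $t=0$ and set $w=-\dot v_0$. This gives
$$D_uw=D_\varphi v+O(|x|^k)=e_l\wedge\beta(\partial)\eta+O(|x|^{j+1}).$$
Thus $w\in V_j$ and $\lambda_jw=P(\partial)\eta$. By Step 1, $\operatorname{rank}\lambda_j\ge h_{j-3}$.

Summing (10) over $1\le j\le k-1$ and using (11) gives
$$0\le r_k\le m-\sum_{j=0}^{k-4}h_j+h_k+h_{k-1}.$$
This contradicts (7). ∎

**Lemma 3.** *There are an integer $N$ and a harmonic polynomial map $u$ such that $\nabla u$ is $N$-rigid at $0$.*

*Proof.* Take $u\in\mathcal U^\circ$. Its translates $u(x+\cdot)$ lie in $\mathcal U^\circ$ for small $x$. Let $v$ be a smooth solution of $Dv=0$ near $0$. Applying Lemma 2 to the Taylor polynomials of $v$ gives $\nabla v=c(x)\nabla u$ near $0$, with $c$ smooth. Then $dc\wedge du_i=0$ for all $i$, so $c$ is constant. Thus $v=cu+\text{const}$ near $0$.

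By (S3) and the Nullstellensatz, there is $N_0\ge4$ such that the ideal generated by the $q_I(0,\cdot)$ and $\{q_I,q_{I'}\}(0,\cdot)$ contains every form of degree at least $N_0$. So for $N\ge N_0$, the block of $A_N(0)$ acting on the derivatives of order exactly $N$ is injective. The truncation maps $\ker A_N(0)\to\ker A_{N-1}(0)$ are therefore injective. The dimensions are finite, so these maps are eventually bijective. Hence for large $N$, every element of $\ker A_N(0)$ extends to a formal power series $v$ with $Dv=0$.

We show that such a series converges. Near $0$, the top block of $A_{N_0}(x)$ has an analytic left inverse. So $V=j^{N_0-1}v$ formally satisfies $\partial_iV=M_i(x)V$ with analytic matrices $M_i$. In particular,
$$\sum_ix_i\partial_iV=\Big(\sum_ix_iM_i\Big)V .$$
This equation determines the series recursively from $V(0)$. It also has an analytic solution with that initial value, obtained by solving a linear ODE along rays. So $V$ converges.

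By the first paragraph, $v=cu+\text{const}$. Hence $\dim\ker A_N(0)=m+1$. ∎

From now on we fix this $N=N(n,m)$, and write $\Theta_g$ for the function (5).

## 4. Generic boundary data

We return to an arbitrary smooth $\gamma$, extended to a smooth conductivity on the closure of a ball $B\supset\overline\Omega$. We use the Lax–Malgrange Runge theorem, as stated in [6]: if $\omega\Subset B$ is a Lipschitz domain and $B\setminus\overline\omega$ is connected, then every $H^1$ solution in $\omega$ is an $L^2(\omega)$ limit of solutions in $B$.

**Lemma 4.** *Consider an open condition on a finite jet of a finite family of vector fields at a point. Assume it is invariant under affine changes of coordinates and under multiplication of all the fields by one positive constant. If it holds at $0$ for the gradients of some harmonic polynomials, then for every $x_0\in\overline\Omega$ it holds at $x_0$ for the currents of some smooth boundary data.*

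*Proof.* Let $S=\gamma(x_0)^{1/2}$ and $x=x_0+\rho Sy$. In the variable $y$ the conductivity is $\gamma_\rho(y)=S^{-1}\gamma(x_0+\rho Sy)S^{-1}$, and
$$X_i=\rho^{-2}(\gamma_\rho\nabla_yu_i)\cdot\nabla_y .$$
As $\rho\to0$, $\gamma_\rho\to I$ in $C^\infty$ on the closed unit ball. Solve the $\gamma_\rho$-equation there with the given polynomials as boundary values. By Schauder estimates the solutions converge to those polynomials in $C^\infty$, so the condition holds for small $\rho$.

Fix such a $\rho$ and apply the Runge theorem on the corresponding ellipsoid. Interior estimates give convergence of all derivatives at $x_0$. Finally, restrict the approximating solutions to $\overline\Omega$. ∎

For each $x$, the map $g\mapsto\Theta_g(x)$ is a polynomial of degree at most some $\kappa=\kappa(n,m)$. Put $\ell=n\kappa$ and
$$\mathcal G=\Big\{g:\ \operatorname{rank}J\ge2\ \text{ and }\sum_{|\alpha|\le\ell}|\partial^\alpha\Theta_g|>0\ \text{ everywhere on }\overline\Omega\Big\}.$$

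**Lemma 5.** *$\mathcal G$ is open and dense.*

*Proof.* Openness follows from compactness of $\overline\Omega$ and continuity of the solution map.

Fix $g^0$. By Lemmas 3 and 4 and compactness, there are $g^1,\dots,g^r$ such that the functions $\Theta_{g^j}$ have no common zero on $\overline\Omega$. Let $W_0$ be the span of all components of $g^0,\dots,g^r$, and let $W=W_0^m$. For every $x\in\overline\Omega$, the polynomial $g\mapsto\Theta_g(x)$ is nonzero on $W$, and the linear map $g\mapsto J(x)$ sends $W$ onto $\mathbb R^{n\times m}$. We show that almost every $g\in W$ lies in $\mathcal G$. Since $g^0\in W$, this proves density.

The matrices of rank at most one form a finite union of manifolds of codimension at least $(n-1)(m-1)>n$. The same is then true of the set of $(x,g)\in\overline\Omega\times W$ with $\operatorname{rank}J(x)\le1$. Its projection to $W$ is therefore null.

Let $K\subset W$ be a closed ball. The Remez inequality [9] states that a nonzero polynomial $Q$ of degree at most $\kappa$ satisfies
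$$|\{g\in K:|Q(g)|\le\varepsilon\}|\le C\big(\varepsilon/\sup\nolimits_K|Q|\big)^{1/\kappa}.$$
The function $x\mapsto\sup_{g\in K}|\Theta_g(x)|$ is continuous and positive, so it has a positive lower bound on $\overline\Omega$.

Take a $\rho$-net of $\overline\Omega$ with $O(\rho^{-n})$ points. Suppose $g\in K$ and all derivatives of $\Theta_g$ of order at most $\ell$ vanish at some point. Then $|\Theta_g|\le C\rho^{\ell+1}$ at some point of the net. The set of such $g$ therefore has measure at most $C\rho^{-n+(\ell+1)/\kappa}$, which tends to zero with $\rho$. ∎

For $g\in\mathcal G$ the set $\{\Theta=0\}$ is null. Indeed, it is covered by the finitely many hypersurfaces $\{\partial^\alpha\Theta=0,\ \nabla\partial^\alpha\Theta\ne0\}$ with $|\alpha|<\ell$.

## 5. Proof of Theorem 1

Fix $g\in\mathcal G$. Since $\nabla u$ never vanishes, we can define
$$\Pi v=\nabla v-c_v\nabla u,\qquad c_v=\frac{\nabla v:\nabla u}{|\nabla u|^2}.$$

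**Lemma 6.** *There is a differential operator $T$ with coefficients in $C^\infty(\overline\Omega)$ such that $\Theta\,\Pi=TD$. Consequently, if $U\subset\Omega$ is open and connected and $v\in H^1_{\rm loc}(U)^m$ satisfies $Dv=0$, then $v=cu+\mathrm{const}$ with $c\in\mathbb R$.*

*Proof.* Regard $\Pi(x)$ as a matrix acting on $N$-jets, and write $A=A_N$. Let $\mu=\det A_{RC}$ be one of the minors in (5), with row set $R$ and column set $C$.

Where $\mu\det(JJ^T)\ne0$, the kernel of the row block $A_R$ is spanned by the jets of $u$ and of the constants. These are annihilated by $\Pi$. So at such points $\Pi=\Pi_CA_{RC}^{-1}A_R$, where $\Pi_C$ consists of the columns of $\Pi$ indexed by $C$. Therefore
$$\det(JJ^T)\,\mu^2\,\Pi=\det(JJ^T)\,\mu\,\Pi_C\operatorname{adj}(A_{RC})\,A_R .$$
At all other points both sides vanish. Summing over $\mu$, and recalling that each quantity in (4) factors through $D$, gives $\Theta\Pi=TD$.

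This identity also holds on distributions. If $Dv=0$, then $\Pi v=0$ almost everywhere, so $\nabla v=c_v\nabla u$ with $c_v\in L^2_{\rm loc}$. Hence $dc_v\wedge du_i=0$ as distributions, for all $i$. Near each point two of the $du_i$ are independent, so $dc_v=0$. ∎

**Proof of (a).** By (3) and Lemma 6, $u'=cu+\text{const}$. Thus $c\gamma'\nabla u=\gamma\nabla u$. Since $\nabla u$ has rank $n$ almost everywhere, $c\gamma'=\gamma$. If $u'$ has trace $g$, then $(1-c)g$ is constant. But $g$ is not constant, so $c=1$.

**Proof of (b).** Let $\Theta(x)\ne0$. Choose an element of $\ker A_N(x)$ whose first-order part $Y\in\mathbb R^{n\times m}$ is nonzero. Then $Y=t\nabla u(x)$ with $t\ne0$, and
$$JJ^T(YJ^T)^{-1}=t^{-1}\gamma(x).$$
Normalizing this matrix to be positive definite with determinant one gives $\tilde\gamma=\gamma/\tau$, where $\tau=(\det\gamma)^{1/n}$. Continuity gives $\tilde\gamma$ on the rest of $\overline\Omega$. As in [1], the equations
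$$d\log\tau\wedge(\tilde\gamma^{-1}J_i)=d(\tilde\gamma^{-1}J_i),\qquad 1\le i\le m,$$
determine $d\log\tau$, because $\operatorname{rank}J\ge2$.

For (c) we need to divide by $\Theta$.

**Lemma 7.** *For every integer $s>\ell$, $\ \|f\|_{L^\infty}\le C\|\Theta f\|_{L^\infty}^{1-\ell/s}\|f\|_{C^s}^{\ell/s}$.*

*Proof.* For small $\rho$, every $x\in\overline\Omega$ lies in a closed ball $K\subset\overline\Omega$ of radius $\rho$. Write $\|\cdot\|_K$ for the supremum norm on $K$. Let $P$ and $Q$ be the Taylor polynomials at $x$ of $f$ and $\Theta$, of degrees $s-1$ and $\ell$ respectively.

By the definition of $\mathcal G$, $\|Q\|_K\ge c\rho^\ell$ uniformly in $x$. Polynomials of bounded degree satisfy $\|P\|_K\|Q\|_K\le C\|PQ\|_K$, by scaling and compactness. Hence
$$\rho^\ell\|P\|_K\le C\|PQ\|_K\le C\big(\|\Theta f\|_{L^\infty}+\rho^s\|f\|_{C^s}+\rho^{\ell+1}\|P\|_K\big).$$
For small $\rho$ the last term can be absorbed. Now use $|f(x)|\le\|P\|_K$, and take $\rho$ to be a small fixed multiple of $(\|\Theta f\|_{L^\infty}/\|f\|_{C^s})^{1/s}$. ∎

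**Proof of (c).** Put $\delta=\|J-J'\|_{L^2}$. Call $\gamma'$ *$(s,M)$-admissible* if $\|\gamma'\|_{C^s}\le M$ and $\gamma'\ge M^{-1}I$. Call a function $f$ depending on $\gamma'$

* *bounded* if for each $p$ there is $s$ such that $\|f\|_{C^p}\le C_M$ for all $(s,M)$-admissible $\gamma'$;
* *small* if for each $p$ and $\theta\in(0,1)$ there is $s$ such that $\|f\|_{C^p}\le C_M\delta^\theta$ for all $(s,M)$-admissible $\gamma'$.

We must show that $\gamma-\gamma'$ is small. Derivatives of small functions are small, and so are their products with bounded functions. By Schauder estimates, $u'$ and $J'$ are bounded. For $s$ large in terms of $p$ and $\theta$, we have the interpolation inequality
$$\|f\|_{C^p}\le C\|f\|_{L^2}^\theta\|f\|_{C^s}^{1-\theta}.$$
It shows that $J-J'$ is small. Together with Lemma 7, it also gives
$$f\text{ bounded and }\Theta f\text{ small}\quad\Longrightarrow\quad f\text{ small}.\tag{12}$$

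By symmetry of $\gamma'$,
$$(Du')_{ij}=(J_i-J_i')\cdot\nabla u_j'-(J_j-J_j')\cdot\nabla u_i',$$
so $Du'$ is small. By Lemma 6 and (12), $\nabla u'-c\nabla u$ is small, where $c=c_{u'}$. Taking exterior derivatives shows that each $dc\wedge du_i$ is small. Since $\operatorname{rank}\nabla u\ge2$ on $\overline\Omega$, it follows that $dc$ is small.

Let $c_0$ be the value of $c$ at a fixed point. Then $\nabla(u'-c_0u)$ is small. On $\partial\Omega$ we have $u'-c_0u=(1-c_0)g$, and $g$ is not constant. So $1-c_0$ is small, and hence so is $\nabla(u'-u)$. Therefore
$$(\gamma-\gamma')\nabla u=J-J'+\gamma'\nabla(u'-u)\tag{13}$$
is small. Multiplying on the right by $J^T\operatorname{adj}(JJ^T)\gamma$ shows that $\det(JJ^T)(\gamma-\gamma')$ is small. Hence $\Theta(\gamma-\gamma')$ is small, and (12) finishes the proof. ∎

## 6. Proof of Theorem 2

Consider the following open condition on $g$.

**(E)** For all $x\in\overline\Omega$ and real $\xi\ne0$, the map $y\mapsto(a\wedge y,\ b\wedge y)$ is injective on $\mathbb R^m$.

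**The estimates under (E).** Let $g\in\mathcal G$ satisfy (E). Gårding's inequality gives
$$\|w\|_{H^1}\le C\big(\|Dw\|_{L^2}+\|D^2w\|_{L^2}+\|w\|_{L^2}\big),\qquad w\in H_0^1(\Omega)^m .$$
By Lemma 6, $D$ is injective on $H_0^1(\Omega)^m$. The usual argument with Rellich's theorem therefore removes the last term.

Take $w=u'-u$. Using $Du=0$ and the symmetry of $\gamma'^{-1}$, we find
$$(Dw)_{ij}=J_i\cdot\gamma'^{-1}(J_j'-J_j)-J_j\cdot\gamma'^{-1}(J_i'-J_i).$$
Hence $\|w\|_{H^1}\le C\|Dw\|_{H^1}\le C\|J-J'\|_{H^1}$. With (13), this proves (2).

If $J$ has rank $n$ on $\overline\Omega$, then (2) bounds $\|\gamma-\gamma'\|_{L^2}$. We also have
$$d\big((\gamma^{-1}-\gamma'^{-1})J_i\big)=d\big(\gamma'^{-1}(J_i'-J_i)\big).$$
Expanding the left side and using a smooth right inverse of $J$ bounds the curl term in (1).

**Proof of (a).** We show that (E) is dense. Put $\eta_i=\nabla_x(J_i\cdot\xi)$, and define $\Phi:\mathbb R^m\to\mathbb R^{2n}$ by $\Phi e_i=(J_i,\eta_i)$.

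As $f$ ranges over harmonic polynomials of degree at most two, the vectors $(\nabla f(0),\nabla^2f(0)\xi)$ fill $\mathbb R^{2n}$, for each real $\xi\ne0$. By Lemma 4 and compactness, we can enlarge the space $W_0$ in Lemma 5 so that $g\mapsto\Phi$ maps $W$ onto $\mathbb R^{2n\times m}$ for every $(x,\xi)\in\overline\Omega\times S^{n-1}$.

Let $\sigma$ be the standard symplectic form on $\mathbb R^{2n}$. Then
$$a_i=\sigma(\Phi e_i,(0,\xi)),\qquad b_{ij}=J_i\cdot\eta_j-J_j\cdot\eta_i=\sigma(\Phi e_i,\Phi e_j).$$
If $a\wedge y=0$ and $b\wedge y=0$ with $y\ne0$, then the forms $a$ and $b$ vanish on the hyperplane $y^\perp$. So $\Phi(y^\perp)$ lies in a Lagrangian subspace $\mathcal L$ containing $(0,\xi)$.

Such Lagrangians form a manifold of dimension $n(n-1)/2$. For fixed $(x,\xi,[y],\mathcal L)$, the inclusion $\Phi(y^\perp)\subset\mathcal L$ imposes $n(m-1)$ independent linear conditions on $g$. The tuples $(x,\xi,[y],\mathcal L,g)$ satisfying it therefore form a manifold of dimension
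$$(2n-1)+(m-1)+\frac{n(n-1)}2+\dim W-n(m-1).$$
This is less than $\dim W$ when $(n-1)(2m-n-2)\ge4n$. So (E) holds for almost every $g\in W$, which proves density.

Finally, matrices of rank less than $n$ have codimension $m-n+1$, which exceeds $n$ when $m\ge2n$. In that case the argument of Lemma 5 shows that $J$ has rank $n$ on $\overline\Omega$ for an open dense set of $g$; compare [5].

**Proof of (b).** After a linear change of variables, the constant conductivity is $I$. The proof of Lemma 1 gives a quadratic $\varphi$ for which $q^0$ is independent of $x$ and has no zero $\xi\neq0$. For small $\varepsilon$, the map $u=x+\varepsilon\varphi$ then has $\operatorname{rank}\nabla u=n$, and $q=a\wedge b\ne0$ on $\overline\Omega\times S^{n-1}$. The latter implies (E).

By Schauder estimates, both properties persist under small $C^{1,\alpha}$ perturbations of $\gamma$ and small $C^{2,\alpha}$ perturbations of $g$. Intersecting the resulting open set of $g$ with $\mathcal G$ completes the proof. ∎

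## 7. Proof of Theorem 3

**(a)** On some ball, $\nabla u$ has constant rank less than $n$. On a smaller ball choose a smooth unit vector field $z$ orthogonal to all $\nabla u_i$. Take $\gamma'=\gamma+\psi\,z\otimes z$, where $\psi\ge0$ is a nonzero smooth function supported in that ball.

For the remaining parts let $m=n=3$. Identify $\Lambda^2\mathbb R^3$ with $\mathbb R^3$, so that $q=a\cdot b$ is a single quadratic form. In (6), the harmonic map $\varphi=(x_2x_3,-x_1x_3,0)$ gives
$$q^0=\xi_1^2+\xi_2^2-2\xi_3^2 .\tag{14}$$
We use two standard facts about second-order systems with smooth coefficients and scalar Lorentzian principal symbol [10, Chapter 3]. The smooth Cauchy problem on a spacelike surface is locally solvable. A distribution solution that vanishes on one side of a spacelike surface vanishes near that surface.

**(b)** Take the origin to be a point of $\Omega$. The product $\det J(0)\,\det q(0,\cdot)$ is a continuous polynomial in $g$. By (14) and Lemma 4 it is not identically zero, so it is nonzero on an open dense set. Fix $g$ in that set.

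The identity $D^2u=0$ reads $\sum_{\rm cyc}[J_j,J_k]\cdot\gamma^{-1}J_i=0$. It says that the matrix $Q$ of $q$ satisfies $\operatorname{tr}(\gamma^{-1}Q)=0$. So $q$ is indefinite, and hence Lorentzian near $0$.

Write $\mathbf X=(X_1,X_2,X_3)$ and $\mathbf Y=\mathbf X\times\mathbf X$, so that $Dv=\mathbf X\times v$. Define $Rf=\mathbf X(\mathbf X\cdot f)-\mathbf Y\times f$. Then
$$DRf=\mathbf Y(\mathbf X\cdot f)-\mathbf X\times(\mathbf Y\times f).$$
This operator has order two, with principal symbol $b(a\cdot f)-a\times(b\times f)=qf$.

Choose a real $\zeta\ne0$ with $q(0,\zeta)=0$. Put $y=a(0,\zeta)\neq0$ and $f_0=(\zeta\cdot x)^4y$. Then $DRf_0=O(|x|^3)$. Solve $DRf_1=-DRf_0$ near $0$, with zero Cauchy data on a spacelike plane through $0$. Comparing Taylor series gives $f_1=O(|x|^5)$. So $v=R(f_0+f_1)$ satisfies
$$Dv=0,\qquad v=12|y|^2(\zeta\cdot x)^2y+O(|x|^3).$$

Since $J^T\nabla v$ is symmetric, so is $\nabla v\,J^{-1}$. For small $t\ne0$,
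$$\gamma_t=(\gamma^{-1}+t\,\nabla v\,J^{-1})^{-1}$$
is thus a smooth conductivity on a ball about $0$, and $\gamma_t\nabla(u+tv)=J$. It agrees with $\gamma$ at $0$ but not identically, so it is not a constant multiple of $\gamma$.

**(c)** Reduce the constant conductivity to $I$, and take $g$ close to the trace of $x+\varepsilon\varphi$, with $\varphi$ as in (14) and $\varepsilon$ small. For $\gamma$ close to $I$, the following hold on $\overline\Omega$: $J$ is invertible, $q$ is Lorentzian, and the planes $x_3=\text{const}$ are spacelike. Extend $J$ smoothly, with these properties, to a neighbourhood of $\overline\Omega$.

Suppose $J'=J$, and extend $w=u'-u\in H_0^1(\Omega)^3$ by zero. The extension satisfies $Dw=0$, and hence $L_{(1,2,3)}w=0$. This system has principal symbol $q\,\mathrm{Id}$. If $w\ne0$, local uniqueness gives a contradiction at a point of $\operatorname{supp}w$ where $x_3$ is minimal. So $u'=u$, and $\gamma'=J(\nabla u)^{-1}=\gamma$. ∎
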